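\documentclass[3p]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\Ex}{\mathbb E}

\begin{document}
\begin{frontmatter}
\title{The number of minimal identifying codes, resolving sets and keys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A key of a table is a set of columns on which no two rows agree. The identifying codes, the locating-dominating sets and the resolving sets of a graph of order $n$ are the keys of tables with $n$ columns and at most $n+1$ rows. Sperner's theorem bounds the number of minimal keys by $\binom{n}{\lfloor n/2\rfloor}=2^{n-o(n)}$, and tables with many rows attain this bound. Honkala, Hudry and Lobstein constructed graphs with about $2^{0.77n}$ optimal identifying codes, leaving open whether the true growth rate is below~$2$.

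We prove that it is. Every table with $n$ columns and at most $n+1$ rows has at most $1.968^n$ minimal keys. The same bound follows for the minimal $r$-identifying codes, $r$-locating-dominating sets and resolving sets of any graph of order $n$. More generally, a table with $m\ge 2n$ rows has at most $2^{n-cn/\log(m/n)}$ minimal keys, for an absolute constant $c>0$. The saving in the exponent is optimal up to a factor of order $\log\log(m/n)$. The proof also gives a randomised algorithm that lists all minimal keys.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Given a table, a key is a set of columns whose entries are enough to tell any two rows apart. Keys are a basic notion in the theory of relational databases, where one often has to list all the inclusion-minimal ones~\cite{BFS22}. Several well-studied objects in graph theory are keys of a table whose columns are the vertices. This is the case for identifying codes~\cite{KCL98}, locating-dominating sets~\cite{S88} and resolving sets~\cite{S75,HM76}.

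These tables have a common feature: they have about as many rows as columns. By the argument behind Bondy's theorem~\cite{B72}, the number of rows limits the \emph{size} of a minimal key. Our aim is to show that it also limits the \emph{number} of minimal keys, even when the restriction on their size says nothing. We first fix some notation.

A \emph{table} $T$ has a finite set $R$ of rows, a set $V$ of $n\ge1$ columns, and an entry $T(x,c)$ for all $x\in R$ and $c\in V$. The entries are arbitrary symbols. A column $c$ \emph{separates} the rows $x$ and $y$ if $T(x,c)\ne T(y,c)$, and $D(x,y)$ is the set of columns that do so. Let $\cP$ be a set of pairs of distinct rows. A set $C\subseteq V$ is a \emph{$\cP$-key} if it meets $D(x,y)$ for every $\{x,y\}\in\cP$. It is \emph{minimal} if no proper subset is a $\cP$-key. When $\cP$ consists of all pairs, we just say \emph{key}. We write $\kappa(m,n)$ for the largest number of minimal $\cP$-keys, over all tables with $n$ columns and at most $m$ rows and all choices of $\cP$.

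Let $G$ be a finite graph with distance function $d$, let $r\geq1$, and let $B_r(x)=\{y : d(x,y)\le r\}$. A set $C$ of vertices is an \emph{$r$-identifying code} if the sets $B_r(x)\cap C$, $x\in V(G)$, are nonempty and pairwise distinct. It is an \emph{$r$-locating-dominating set} if this holds for the vertices $x\notin C$. It is a \emph{resolving set} if the vectors $(d(x,c))_{c\in C}$, $x\in V(G)$, are pairwise distinct. Such a set is \emph{optimal} if it has the least possible size. Optimal sets are minimal.

Minimal $\cP$-keys form an antichain, so Sperner's theorem gives $\kappa(m,n)\le\binom{n}{\lfloor n/2\rfloor}$. Demetrovics~\cite{D78} showed that this is attained when the number of rows is unrestricted. Honkala, Hudry and Lobstein~\cite{HHL15} studied how many optimal $r$-identifying codes a graph of order $n$ can have; see also the survey~\cite{HJL24}. For $r=1$ they constructed graphs with about $2^{0.77n}\approx1.705^n$ such codes. To our knowledge, no upper bound of the form $(2-\varepsilon)^n$ has been published for this problem. We know of none for minimal resolving sets either, whose enumeration is studied in~\cite{BDM23}.

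For domination such a bound is known: Fomin, Grandoni, Pyatkin and Stepanov~\cite{FGPS08} proved that a graph has at most $1.7159^n$ minimal dominating sets. But domination imposes $n$ constraints, whereas identification imposes about $n^2/2$. For a hypergraph with $n$ vertices and $M\ge 2n$ edges, the standard tools are the coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ99} and the width reduction of Schuler~\cite{Sch05} and of Calabro, Impagliazzo and Paturi~\cite{CIP06}. They save a term of order $n/\log(M/n)$ in the exponent, which is $o(n)$ in our setting. This is unavoidable if only the number of constraints is used, because a hypergraph with $n^2/2$ edges can have $2^{n-o(n)}$ minimal transversals (see the proof of Proposition~\ref{prop:lower}).

We show that the $\binom m2$ constraints of a table behave essentially like $m$ constraints. The main step, in Section~\ref{sec:random}, is a random procedure that returns each minimal key with a probability that we bound from below. In Section~\ref{sec:bounds} we deduce that
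\[
\kappa(n+1,n)\le 1.968^n
\qquad\text{and}\qquad
\kappa(m,n)\le 2^{\,n-\left(\frac14-o(1)\right)n/\log_2(m/n)}\quad\text{as } m/n\to\infty,
\]
and we give a lower bound that nearly matches the second estimate. Section~\ref{sec:graphs} contains the consequences for graphs, including the answer to the question above. We start with three lemmas.

\section{Preliminary results}\label{sec:prelim}

In this section and the next, we fix a table with $n$ columns and at most $m$ rows, a set $\cP$ of pairs of rows, and a linear order on the columns. We also fix a minimal $\cP$-key $C$.

Let $c\in C$. Since $C\setminus\{c\}$ is not a $\cP$-key, some pair $\{x_c,y_c\}\in\cP$ satisfies $D(x_c,y_c)\cap C=\{c\}$. We choose one such pair and call it the \emph{private pair} of $c$. We put
\[
D_c=D(x_c,y_c)\setminus\{c\},
\]
so that $D_c\cap C=\emptyset$. For $Q\subseteq C$ and $c\in C$, let
\[
Z(Q)=\bigcup_{a\in Q}\{x_a,y_a\},\qquad N(Q)=\bigcup_{a\in Q}D_a,\qquad w_c(Q)=|D_c\setminus N(Q)|.
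\]

The set $N(Q)$ consists of columns outside $C$, and we would like to find it from a short description. Naming the private pairs one by one would take about $\log m$ bits per pair, which is too much. We will name only the set $Z(Q)$, without saying how its rows are paired. The following process then finds the columns of $N(Q)$.

\begin{definition}
A \emph{scan} of a set $Z$ of rows starts with all columns unlabelled, and repeats the following step as long as possible. Take the first unlabelled column that separates two rows of $Z$ not separated by any active column, and give it one of the labels \emph{active}, \emph{passive} or \emph{rejected}.

For $Q\subseteq C$, the \emph{$Q$-scan} is the scan of $Z(Q)$ in which the column taken is made passive if it lies in $Q$, active if it lies in $C\setminus Q$, and rejected if it lies outside $C$. Its final sets of active and of rejected columns are denoted by $S(Q)$ and $W(Q)$.
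\end{definition}

The last part of the next lemma is the counting argument behind Bondy's theorem~\cite{B72}. A version of it for identifying codes appears in~\cite[Proposition~3]{FGKNPV11}.

\begin{lemma}\label{lem:scan}
For every $Q\subseteq C$, the set of passive columns at the end of the $Q$-scan is $Q$. Moreover, $N(Q)\subseteq W(Q)$ and $|S(Q)|\le |Q|$.
\end{lemma}

\begin{proof}
If $Q$ is empty, then so is $Z(Q)$, and no column is labelled. Assume $Q\neq\emptyset$ and let $c\in Q$. Active columns lie in $C\setminus Q$, so none of them ever separates $x_c$ from $y_c$. The scan therefore cannot stop before all columns of $D(x_c,y_c)$ are labelled. Thus $c$ becomes passive and all columns of $D_c$ are rejected. Only columns of $Q$ can become passive, and the first two statements follow.

Say that two rows of $Z(Q)$ are equivalent if no active column separates them. Each new active column increases the number of equivalence classes. On the other hand, each row of $Z(Q)$ lies in the private pair of some column of $Q$, and the two rows of that pair remain equivalent. Hence every class contains such a pair, and there are never more than $|Q|$ classes. This gives $|S(Q)|\le|Q|$.
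\end{proof}

We will take $Q$ at random. For $0<q<1$, let $\nu_q$ be the distribution on subsets of $C$ in which each column is chosen independently with probability $q$. The following lemma says that, on average, either $N(Q)$ is large or the numbers $w_c(Q)$ are small.

\begin{lemma}\label{lem:cover}
If $Q$ has distribution $\nu_q$, then $\Ex\,|N(Q)|\ge q\;\Ex\sum_{c\in C}w_c(Q)$.
\end{lemma}

\begin{proof}
For a column $e$, let $d_e$ be the number of $c\in C$ with $e\in D_c$. Then $e\notin N(Q)$ with probability $(1-q)^{d_e}$, and $\sum_{c\in C}w_c(Q)=\sum_{e\notin N(Q)}d_e$. For every integer $d\ge0$ we have
\[
1-(1-q)^d=q\sum_{i=0}^{d-1}(1-q)^i\ge q\,d\,(1-q)^d .
\]
Take $d=d_e$ and sum over all columns $e$.
\end{proof}

Finally, we need a standard consequence of Jensen's inequality. Let $h(q)=-q\ln q-(1-q)\ln(1-q)$.

\begin{lemma}\label{lem:jensen}
Let $f$ be a positive function on the subsets of $C$. If $Q$ has distribution $\nu_q$, then
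\[
\ln\sum_{Q'\subseteq C}f(Q')\ \ge\ h(q)\,|C|+\Ex\ln f(Q).
\]
\end{lemma}

\begin{proof}
The sum equals $\Ex\,[f(Q)/\nu_q(Q)]$. The logarithm is concave, and $-\Ex\ln\nu_q(Q)=h(q)|C|$.
\end{proof}

\section{Generating a minimal key at random}\label{sec:random}

Let $\lambda,b,p\in(0,1)$ with $2b\le p$. The following procedure does not depend on $C$.

\begin{description}
\item[Step 1.] Choose a set $Z$ of rows, taking each row independently with probability $\lambda/(1+\lambda)$.
\item[Step 2.] Scan $Z$. Each column taken is made active with probability $b$, passive with probability $b$, and rejected with probability $1-2b$.
\item[Step 3.] Go through the columns that are still unlabelled, in a uniformly random order. The current column $c$ is \emph{forced} if there is a pair $\{x,y\}\in\cP$ such that $c\in D(x,y)$ and every other column of $D(x,y)$ has already been rejected, in Step~2 or in Step~3. A forced column is accepted. Any other column is accepted with probability $p$ and rejected with probability $1-p$.
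\end{description}

The output is the set of columns that have not been rejected.

Step~3 is the procedure of Paturi, Pudl\'ak and Zane~\cite{PPZ99}, with a biased coin. It is efficient when the sets $D_c$ are small, since the columns of $C$ are then often forced. Steps~1 and~2 deal with large sets $D_c$. As in the method of Kleitman and Winston~\cite{KW82}, a small amount of information about the solution is used to exclude many elements from it.

Put
\[
\tau=\ln\frac1p,\qquad \sigma=\ln\frac{1-2b}{1-p},\qquad L=\ln\frac{p}{\lambda b}.
\]
These three numbers are nonnegative. We say that $q,\theta\in(0,1)$ are \emph{admissible} if
\begin{equation}\label{eq:adm}
\tau\theta^2\le\sigma q ,
\end{equation}
and in that case we define
\begin{equation}\label{eq:g}
g=h(q)+\tau(2\theta-\theta^2)-q\,(2L+4\theta\tau).
\end{equation}

\begin{theorem}\label{thm:main}
If $q$ and $\theta$ are admissible, then the procedure outputs any given minimal $\cP$-key $C$ with probability at least
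\[
(1+\lambda)^{-m}\,(p\,e^{g})^{|C|}\,(1-p)^{n-|C|}.
\]
\end{theorem}

\begin{proof}
For $Q\subseteq C$, let $\cE_Q$ be the event that Step~1 chooses $Z(Q)$, Step~2 performs the $Q$-scan, and Step~3 accepts exactly those unlabelled columns that lie in $C$. On this event the output is $C$. By Lemma~\ref{lem:scan}, the passive columns are then exactly those of $Q$. So the events $\cE_Q$ are pairwise disjoint, and it is enough to bound the sum of their probabilities.

We first fix $Q$, and write $S$, $W$ and $w_c$ for $S(Q)$, $W(Q)$ and $w_c(Q)$. Let $U=C\setminus(Q\cup S)$ be the set of columns of $C$ left unlabelled by the $Q$-scan. Steps~1 and~2 behave as required with probability at least
\begin{equation}\label{eq:steps12}
(1+\lambda)^{-m}\,\lambda^{|Z(Q)|}\;b^{|Q|+|S|}\,(1-2b)^{|W|}.
\end{equation}

Suppose that they do, and fix the order $\pi$ used in Step~3. As long as all decisions agree with $C$, no column outside $C$ is forced. Indeed, otherwise $C$ would miss $D(x,y)$ for some $\{x,y\}\in\cP$. Let $F(\pi)$ be the number of forced columns in the run in which all decisions agree with $C$. Given $\pi$, this run has probability
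\[
p^{|U|-F(\pi)}\,(1-p)^{n-|C|-|W|}.
\]
In this run, a column $c\in U$ is forced whenever it comes after all columns of $D_c\setminus W$. Since $N(Q)\subseteq W$, there are at most $w_c$ such columns. For a uniformly random $\pi$, this happens with probability at least $1/(1+w_c)$. By convexity of the exponential function, Step~3 behaves as required with probability at least
\begin{equation}\label{eq:step3}
p^{|U|}\,(1-p)^{n-|C|-|W|}\,\exp\Big(\tau\sum_{c\in U}\frac1{1+w_c}\Big).
\end{equation}

Let $B=(1+\lambda)^{-m}p^{|C|}(1-p)^{n-|C|}$. Multiplying \eqref{eq:steps12} by \eqref{eq:step3} gives
\[
\frac{\Pr(\cE_Q)}{B}\ \ge\ \lambda^{|Z(Q)|}\Big(\frac bp\Big)^{|Q|+|S|}\exp\Big(\sigma|W|+\tau\sum_{c\in U}\frac1{1+w_c}\Big).
\]
We have $\lambda<1$, $b<p$ and $|Z(Q)|\le2|Q|$. Lemma~\ref{lem:scan} gives $|Q|+|S|\le2|Q|$ and $|W|\ge|N(Q)|$. Therefore
\begin{equation}\label{eq:oneQ}
\ln\frac{\Pr(\cE_Q)}{B}\ \ge\ -2L|Q|+\sigma|N(Q)|+\tau\sum_{c\in U}\frac1{1+w_c}.
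\end{equation}

Next we replace the last sum by a linear expression. For $u>0$, the inequality $(1-\theta u)^2\ge0$ gives $1/u\ge2\theta-\theta^2u$. The right-hand side is at most $2\theta$, and $|C\setminus U|\le2|Q|$. Hence
\[
\sum_{c\in U}\frac1{1+w_c}\ \ge\ \sum_{c\in U}\big(2\theta-\theta^2(1+w_c)\big)\ \ge\ (2\theta-\theta^2)|C|-\theta^2\sum_{c\in C}w_c-4\theta|Q|.
\]
Substituting in \eqref{eq:oneQ}, we obtain, for every $Q\subseteq C$,
\begin{equation}\label{eq:linear}
\ln\frac{\Pr(\cE_Q)}{B}\ \ge\ \tau(2\theta-\theta^2)|C|-(2L+4\theta\tau)|Q|+\Big(\sigma|N(Q)|-\tau\theta^2\sum_{c\in C}w_c(Q)\Big).
\end{equation}

Now let $Q$ have distribution $\nu_q$. Then $\Ex|Q|=q|C|$. By Lemma~\ref{lem:cover} and \eqref{eq:adm}, the last bracket of \eqref{eq:linear} has nonnegative expectation. Lemma~\ref{lem:jensen}, applied to $f(Q)=\Pr(\cE_Q)/B$, now yields
\[
\ln\sum_{Q\subseteq C}\frac{\Pr(\cE_Q)}{B}\ \ge\ \Big(h(q)+\tau(2\theta-\theta^2)-q(2L+4\theta\tau)\Big)|C|=g\,|C|.
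\]
Thus the output is $C$ with probability at least $Be^{g|C|}$, as claimed.
\end{proof}

The probabilities of distinct outputs add up to at most $1$, so we have:

\begin{corollary}\label{cor:count}
Suppose that $q$ and $\theta$ are admissible and that $g\ge\ln\frac{1-p}{p}$. Then each minimal $\cP$-key is output with probability at least $(1+\lambda)^{-m}(1-p)^n$. Consequently,
\[
\kappa(m,n)\le(1+\lambda)^m(1-p)^{-n}.
\]
\end{corollary}

\section{Bounding $\kappa(m,n)$ by $n$ and $m/n$}\label{sec:bounds}

It remains to choose the parameters. We begin with the case needed for graphs.

\begin{theorem}\label{thm:explicit}
For all $m,n\ge1$ we have $\kappa(m,n)\le1.0035^m\,(100/51)^n$. Moreover, $\kappa(n+1,n)\le1.968^n$.
\end{theorem}

\begin{proof}
Take
\[
\lambda=0.0035,\qquad b=0.04,\qquad p=0.49,\qquad q=0.003,\qquad\theta=0.0497.
\]
Then
\[
\tau=\ln\tfrac{100}{49}=0.71334\ldots,\qquad \sigma=\ln\tfrac{92}{51}=0.58996\ldots,\qquad L=\ln3500=8.16051\ldots
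\]
Condition \eqref{eq:adm} holds because $\tau\theta^2<0.001763<0.001769<\sigma q$. The three terms of \eqref{eq:g} satisfy
\[
h(q)>0.02042,\qquad\tau(2\theta-\theta^2)>0.06914,\qquad q(2L+4\theta\tau)<0.04939.
\]
So $g>0.04017$, while $\ln\frac{1-p}{p}=\ln\frac{51}{49}<0.04001$. Corollary~\ref{cor:count} gives the first bound.

For $m=n+1$, this bound is at most $1.0035\cdot1.96765^n$, which is less than $1.968^n$ when $n\ge30$. For $n<30$, Sperner's theorem gives $\kappa(n+1,n)\le2^{n-1}\le1.968^n$.
\end{proof}

Other parameters give an exponential saving for every fixed value of $m/n$.

\begin{theorem}\label{thm:general}
For every $\varepsilon>0$ there is $\mu_0\ge2$ such that, whenever $\mu=m/n\ge\mu_0$,
\[
\kappa(m,n)\le2^{\,n-(1-\varepsilon)n/(4\log_2\mu)}.
\]
\end{theorem}

\begin{proof}
We may assume $\varepsilon<1$. Let $\ell=\ln\mu$. All asymptotic notation below refers to $\ell\to\infty$ with $\varepsilon$ fixed, and is independent of $n$. Set
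\[
\theta=\frac{\ln2}{2\ell},\qquad\gamma=\Big(1-\frac\varepsilon2\Big)\theta\ln2,\qquad p=\frac1{1+e^{\gamma}},\qquad b=\frac1\ell,\qquad\lambda=\frac1{\mu\ell^2}.
\]
Both $\tau$ and $\sigma$ tend to $\ln2$, and $L=(1+o(1))\ell$. Let $q=\tau\theta^2/\sigma$, so that $q=(1+o(1))\theta^2$. For large $\ell$, the numbers $\lambda,b,p,q,\theta$ lie in $(0,1)$, we have $2b\le p$, and \eqref{eq:adm} holds with equality.

Since $h(q)\ge0$ and $2\ell\theta=\ln2$, we get
\[
g\ \ge\ (1+o(1))\,2\theta\ln2-(1+o(1))\,2\ell\theta^2=(1+o(1))\,\theta\ln2 .
\]
So $g\ge\gamma=\ln\frac{1-p}p$ for large $\ell$, and Corollary~\ref{cor:count} applies. We have $(1+\lambda)^m\le e^{n/\ell^2}$ and
\[
\frac1{1-p}=1+e^{-\gamma}=2e^{-\gamma/2}\cosh(\gamma/2)\le2e^{-\gamma/2+\gamma^2/8}.
\]
Hence $\kappa(m,n)\le2^n\exp\big(-\gamma n/2+O(n/\ell^2)\big)$. The theorem follows, because
\[
\frac\gamma2=\Big(1-\frac\varepsilon2\Big)\frac{\ln2}{4\log_2\mu}.\qedhere
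\]
\end{proof}

\begin{corollary}\label{cor:uniform}
There is a constant $c>0$ such that $\kappa(m,n)\le2^{\,n-cn/\log_2(m/n)}$ whenever $m\ge2n$.
\end{corollary}

\begin{proof}
Let $\mu_0$ be an integer for which Theorem~\ref{thm:general} holds with $\varepsilon=1/2$, and let $c=1/(8\log_2\mu_0)$. If $m\ge\mu_0n$, the theorem applies directly. Otherwise $\kappa(m,n)\le\kappa(\mu_0n,n)\le2^{n-cn}$, and $\log_2(m/n)\ge1$.
\end{proof}

The dependence on $m/n$ cannot be improved by much. To see this, we combine two known constructions: disjoint unions of complete uniform hypergraphs, as in~\cite{CCGK16}, and the usual encoding of a hypergraph by a table~\cite{BFS22}.

\begin{proposition}\label{prop:lower}
Let $2\le m/n\le2^n$ and $k=\lfloor\log_2(m/n)\rfloor$. There is a table with $n$ columns and at most $m$ rows having at least $2^{\,n-n(2+\log_2k)/k}$ keys of minimum size.
\end{proposition}

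\begin{proof}
Split the $n$ columns into $\lceil n/k\rceil$ nonempty blocks of size at most $k$. In each block, of size $s$ say, take all subsets of size $s-\lfloor s/2\rfloor+1$ as edges of a hypergraph. There are at most $n(2^k-1)\le m-1$ edges in total. A set meets all edges if and only if it contains at least $\lfloor s/2\rfloor$ elements of each block of size $s$. We have $\binom{s}{\lfloor s/2\rfloor}\ge2^s/(2\sqrt s)$ and $\lceil n/k\rceil\le2n/k$. So the number of transversals of minimum size is at least
\[
2^n\,(2\sqrt k)^{-2n/k}=2^{\,n-n(2+\log_2k)/k}.
\]

Form a table with a row $o$ of zeros and one row for each edge $E$. The row of $E$ has a symbol of its own in the columns of $E$, and zeros elsewhere. Then $D(o,E)=E$, and $D(E,E')=E\cup E'$ for distinct edges $E$ and $E'$. The keys of this table are therefore exactly the transversals of the hypergraph.
\end{proof}

\section{Identifying codes, locating-dominating sets and resolving sets}\label{sec:graphs}

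We now return to graphs. The bound holds for every radius.

\begin{theorem}\label{thm:graphs}
Let $G$ be a graph of order $n$ and let $r\ge1$. Then $G$ has at most $1.968^n$ minimal $r$-identifying codes, at most $1.968^n$ minimal $r$-locating-dominating sets, and at most $1.968^n$ minimal resolving sets. In particular, it has at most $1.968^n$ optimal sets of each kind.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:explicit}, it suffices to describe each family as the family of keys of a table with column set $V(G)$ and at most $n+1$ rows.

For resolving sets, take one row for each vertex $x$ and let $T(x,c)=d(x,c)$.

For $r$-identifying codes, let $T(x,c)=1$ if $c\in B_r(x)$ and $T(x,c)=0$ otherwise, and add a row of zeros. A set $C$ separates the rows $x$ and $y$ if and only if $B_r(x)\cap C\ne B_r(y)\cap C$. It separates $x$ from the added row if and only if $B_r(x)\cap C\neq\emptyset$.

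For $r$-locating-dominating sets, take the previous table and change every entry $T(x,x)$ to $2$. The row of a vertex of $C$ is then separated by $C$ from all other rows. The conditions on the remaining rows are unchanged.
\end{proof}

The proof also gives a way to find all these sets.

\begin{corollary}
For each of the three families in Theorem~\ref{thm:graphs}, a randomised algorithm lists all its minimal members in time $O(1.968^n)$, with error probability at most $e^{-n}$. An optimal member can be found within the same bounds, in polynomial space.
\end{corollary}

\begin{proof}
Use the parameters of Theorem~\ref{thm:explicit}. One run of the procedure takes polynomial time, and so does testing whether its output is a minimal key. By Corollary~\ref{cor:count}, each minimal key is output with probability at least $1/A$, where $A=1.0035\cdot1.96765^n$. After $\lceil2nA\rceil$ independent runs, a given minimal key has been missed with probability at most $e^{-2n}$. There are at most $2^n$ minimal keys, so all of them are found with probability at least $1-e^{-n}$. Repetitions are removed by storing the keys in a trie. To find an optimal member, store only the smallest key seen so far.
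\end{proof}

\section{Remarks}

We end with some further consequences and two questions that remain open.

{\bf Remark 1}
The set $\cP$ is arbitrary in all our upper bounds, so they apply when only some pairs have to be separated. Suppose that each row carries a label, and let $\cP$ consist of the pairs with different labels. The minimal $\cP$-keys are then the minimal sets of columns that determine the label, that is, the left-hand sides of the minimal functional dependencies for that label. For a graph, taking the distance table with $\cP=E(G)$ bounds the number of minimal local resolving sets by $1.968^n$.

The rows need not be vertices either. If they are the edges of $G$, then Corollary~\ref{cor:uniform} bounds the number of minimal edge resolving sets by $(2-\varepsilon)^n$, where $\varepsilon>0$ depends only on the average degree of $G$.

{\bf Remark 2}
By~\cite{HHL15} and Theorem~\ref{thm:graphs}, the growth rate of the largest number of optimal identifying codes lies between about $1.705$ and $1.968$. We do not determine its value, and we do not expect our constant to be sharp. For general tables, Corollary~\ref{cor:uniform} and Proposition~\ref{prop:lower} determine $n-\log_2\kappa(m,n)$ up to a factor of order $\log\log(m/n)$, for $4\le m/n\le2^n$. We do not close this gap. The encoding in Proposition~\ref{prop:lower} applies to every hypergraph with at most $m-1$ edges, so any better construction of hypergraphs with many minimal transversals would narrow it.

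\end{document}
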